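\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\tht}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\til}{\tilde}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Stability of the Szeg\H{o} Condition]{Stability of the Szeg\H{o} Condition and Optimal Errors for Coulomb Jacobi Matrices}
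\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}. Primary: 42C05; Secondary: 47B36}
\thanks{{\it Key words}. Jacobi matrix, Szeg\H o condition, trace class, Coulomb perturbations}

\begin{abstract}
We show that the Szeg\H o condition is invariant under trace class perturbations of an arbitrary Jacobi matrix. This proves a conjecture of Simon and Zlato\v s, without their hypothesis on the essential spectrum. More generally, for each Jacobi weight in the Szeg\H o integral we find the largest $p$ such that $\ell^p$ perturbations keep the integral finite. If
\[
a_n=1+\frac\al n+O\Bigl(\frac{e_n}n\Bigr)\qquad\qquad b_n=\frac\be n+O\Bigl(\frac{e_n}n\Bigr)
\]
with $e_n$ non-increasing, then the exact condition which forces the matrix to be Szeg\H o is $\sum e_n^{3/2}/n<\infty$ for $2\al>|\be|$, and $\sum e_n/n<\infty$ for $2\al=|\be|$.
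\end{abstract}

\maketitle

\section{Introduction} \label{S1}

This paper is about perturbations which preserve the Szeg\H o condition. We consider Jacobi matrices
\[
J= \begin{pmatrix}
b_1 & a_1 & 0 & \dots \\
a_1 & b_2 & a_2 & \dots \\
0 & a_2 & b_3 & \dots \\
\dots & \dots & \dots & \dots
\end{pmatrix}
\qquad\qquad a_n>0,\quad b_n\in\bbR
\]
acting on $\ell^2(\bbN)$, $\bbN\equiv\{1,2,\dots\}$. Our only standing assumption is that $J$ is essentially self-adjoint on finitely supported sequences, which is automatic for bounded $J$. We write $\nu$ for the spectral measure of the first coordinate vector, $\nu'$ for the density of its absolutely continuous part, and $P_0,P_1,\dots$ for its orthonormal polynomials. The free matrix $J_0$ has $a_n\equiv1$, $b_n\equiv0$.

Given $\ga_\pm>0$, let
\begin{equation} \label{1.1}
\ph(x)\equiv(2-x)^{\ga_+-1}(2+x)^{\ga_--1}\qquad\quad |x|<2
\end{equation}
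and define the {\it weighted Szeg\H o integral}
\begin{equation} \label{1.2}
Z_\ph(J)\equiv\int\ln\biggl(\frac{\ph(x)}{\nu'(x)}\biggr)\ph(x)\,dx
\end{equation}
Since $\ln_+\nu'$ belongs to every $L^q$, $q<\infty$, we have $Z_\ph(J)>-\infty$, and $Z_\ph(J)<\infty$ exactly when $\ph\ln\nu'$ is integrable. If this happens for $\ga_+=\ga_-=\frac12$, then $J$ is called {\it Szeg\H o}. If it happens for $\ga_\pm=\frac12$, $\ga_\mp=\frac32$, then $J$ is {\it Szeg\H o at $\pm2$} \cite{SZ}. Thus $J$ is Szeg\H o iff it is Szeg\H o at both $2$ and $-2$. The choice $\ga_+=\ga_-=\frac32$ gives the quasi-Szeg\H o condition of \cite{KS}.

Killip-Simon \cite{KS} proved Nevai's conjecture that all trace class perturbations of $J_0$ are Szeg\H o. They combined a sum rule of Case \cite{Cas} with the critical Lieb-Thirring bound of Hundertmark-Simon \cite{HS}. The same scheme was carried out for periodic matrices by Damanik-Killip-Simon \cite{DKS}, and for the isospectral torus of any finite gap set by Frank-Simon \cite{FS} (see also \cite{FSW}). These proofs rest on detailed knowledge of the unperturbed matrix. Simon-Zlato\v s \cite[Conjecture 3.5]{SZ} conjectured that trace class perturbations preserve the Szeg\H o condition, as well as the Szeg\H o conditions at $\pm2$, for {\it every\/} bounded $J$ with essential spectrum $[-2,2]$.

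The basic test case is that of Coulomb matrices
\begin{equation} \label{1.3}
a_n\equiv1+\frac\al n+E_a(n)\qquad\qquad b_n\equiv\frac\be n+E_b(n)
\end{equation}
whose study goes back to a question of Askey (see \cite{Nev}). Let $E(n)\equiv|E_a(n)|+|E_b(n)|$. By \cite{SZ}, the Szeg\H o condition fails if $2\al<|\be|$ and $E(n)=o(n^{-1})$. In the opposite direction, Zlato\v s \cite{Zla} extended work of Dombrowski-Nevai \cite{DN} as follows.

\begin{proposition}[\cite{Zla}] \label{P1.1}
Assume that $c_n\to1$, that $c_n\ge1+\frac12|d_n|$ for large $n$, and that
\[
\sum_n n\Bigl[c_{n+1}^2-c_n^2+\frac{c_{n+1}}2|d_{n+2}-d_{n+1}|+\frac{c_n}2|d_{n+1}-d_n|\Bigr]_+<\infty
\]
If $|a_n-c_n|+|b_n-d_n|=O(n^{-1-\eps})$ for some $\eps>0$, then $J$ is Szeg\H o.
\end{proposition}

This covers \eqref{1.3} with $2\al\ge|\be|$ and $E(n)=O(n^{-1-\eps})$. General summable errors were left open in \cite{Zla}. Our main result allows them, and it needs no structural assumption on the matrix being perturbed. Let
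\[
p(\ga)\equiv\min\bigl\{2\ga,\ \ga+\tfrac12,\ 2\bigr\}
\]

\begin{theorem} \label{T1.2}
Let $\ph$ be given by \eqref{1.1} and let $p\equiv p(\min\{\ga_+,\ga_-\})$.
\begin{enumerate}
\item[(i)] If $J$ and $\til J$ are Jacobi matrices with
\[
\sum_n\bigl(|\til a_n-a_n|^p+|\til b_n-b_n|^p\bigr)<\infty
\]
then $Z_\ph(J)<\infty$ if and only if $Z_\ph(\til J)<\infty$.
\item[(ii)] The exponent $p$ is optimal, already for perturbations of $J_0$. There is $J$ with $a_n\equiv1$ and $\{b_n\}\in\bigcap_{q>p}\ell^q$ such that $Z_\ph(J)=\infty$.
\end{enumerate}
\end{theorem}

{\it Remarks.}
1. Since $p(\frac12)=1$, the Szeg\H o condition and both of its one-sided versions are invariant under trace class perturbations. This proves the Simon-Zlato\v s conjecture. In particular, Proposition \ref{P1.1} holds whenever $\sum(|a_n-c_n|+|b_n-d_n|)<\infty$.
\smallskip

2. The spectrum of $J$ outside $[-2,2]$ is arbitrary, so by scaling, $[-2,2]$ can be replaced by any compact interval. Applying the theorem to each band of a finite gap set, one recovers the generalized Nevai conjecture \cite[Theorem 1.3]{FS}.
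\smallskip

For Coulomb matrices this is not the end of the story. Inside the region $2\al>|\be|$ one can go beyond trace class, and we find exactly how far.

\begin{theorem} \label{T1.3}
Let $J$ be given by \eqref{1.3}.
\begin{enumerate}
\item[(i)] If $\sum E(n)<\infty$, then $J$ is Szeg\H o at $\pm2$ if and only if $2\al\pm\be\ge0$.
\item[(ii)] If $2\al\pm\be>0$ and $\sum\min\{E(n),n^{1/2}E(n)^{3/2}\}<\infty$, then $J$ is Szeg\H o at $\pm2$.
\item[(iii)] Let $2\al\ge|\be|$ and let $e_n>0$ be non-increasing. Then all $J$ with $E(n)=O(e_n/n)$ are Szeg\H o if and only if
\[
\sum_n\frac{e_n^{3/2}}n<\infty\quad\text{when }2\al>|\be|,\qquad\quad
\sum_n\frac{e_n}n<\infty\quad\text{when }2\al=|\be|
\]
\end{enumerate}
\end{theorem}

{\it Remarks.}
1. So for $2\al>|\be|$, errors $O(n^{-1}(\ln n)^{-s})$ are allowed precisely when $s>\frac23$. In particular, errors $o(n^{-1})$ can destroy the Szeg\H o condition.
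\smallskip

2. Part (i) includes the half-lines $2\al\pm\be=0$, $\al<0$, where it confirms a guess made in \cite[Section 5]{Zla}.
\smallskip

The proof in \cite{Zla} follows the motion of individual eigenvalues. We avoid this by adding the sum rules for $J+X$ and $J-X$. The terms linear in $X$ cancel, and $Z_\ph(J-X)$ can be discarded because it is bounded below. (Pairing a perturbation with its negative is familiar from other problems, e.g.~\cite{DK}.) What remains is controlled by Birman-Schwinger type operators, and so by the Green's function of $J$ near $\pm2$. The central step is to show that $Z_\ph(J)<\infty$ alone forces this Green's function to be no larger than the free one, except on a set of sites and scales which we can afford to treat by rank estimates.

Section \ref{S2} contains the symmetrized sum rule, and Section \ref{S3} the Green's function bounds. Theorem \ref{T1.2} is proved in Section \ref{S4} and Theorem \ref{T1.3} in Section \ref{S5}. Throughout, $C$ and $c$ are positive constants whose values may change.

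\section{A symmetrized sum rule} \label{S2}

In this section a {\it weight\/} is a positive multiple of $(x_+-x)^{\ga_+-1}(x-x_-)^{\ga_--1}$ on any interval $(x_-,x_+)$, with $\ga_\pm>0$. It continues analytically to the upper half-plane $\bbC_+$. For a weight $\ph$ we define $Z_\ph$ by \eqref{1.2}. Jensen's inequality gives
\begin{equation} \label{2.1}
Z_\ph(J)\ge\|\ph\|_{L^1}\ln\|\ph\|_{L^1}\ge-1
\end{equation}
Being a relative entropy, $Z_\ph$ is lower semicontinuous under weak convergence of $\nu$ \cite[Section 5]{KS}. Hence $Z_\ph(J)\le\liminf Z_\ph(J_N)$ if $\|J_N-J\|\to0$.

Let $G(z)\equiv(J-z)^{-1}$. For self-adjoint $X$ of finite rank and $z\in\bbC_+$ put
\[
L_X(z)\equiv\ln\det\bigl(1+XG(z)\bigr)
\]
with the branch vanishing at $i\infty$. By Krein's theorem \cite[Chapter 8]{Yaf}, valid for any self-adjoint $J$, we have $L_X(z)=\int\xi(t)(t-z)^{-1}dt$ with $\xi$ real, $|\xi|\le\rank X$ and $\int|\xi|\le\Tr|X|$. Therefore
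\begin{equation} \label{2.2}
|\Ima L_X(z)|\le\pi\rank X\qquad\qquad|L_X(z)|\le C_X\bigl(1+|\ln\Ima z|\bigr)
\end{equation}
with $C_X$ depending only on $X$. Also, $L_X(\cdot+iy)\to L_X(\cdot+i0)$ in $L^q(\bbR)$ as $y\downarrow0$, for $1<q<\infty$.

The next lemma is a local trace formula in the spirit of Killip \cite{Kil}.

\begin{lemma} \label{L2.1}
Let $J$ and $J+X$ be Jacobi matrices differing in finitely many entries. Let $\ph$ be a weight, and let $\Gamma$ run from $x_-$ to $x_+$ along the other three sides of a rectangle in $\overline{\bbC_+}$ with base $[x_-,x_+]$. Then
\[
Z_\ph(J+X)=Z_\ph(J)+2\Rea\int_\Gamma\ph L_X\,dz-2\|\ph\|_{L^1}\sum_n\ln\Bigl(1+\frac{X_{n,n+1}}{a_n}\Bigr)
\]
In particular, $Z_\ph(J+X)$ and $Z_\ph(J)$ are both finite or both infinite.
\end{lemma}

\begin{proof}
Let $X$ be supported in the upper left $N\times N$ block. This block of $G(z)$ equals $T(z)^{-1}$, where $T(z)$ is the same block of $J-z$ with $a_N^2m(z)$ subtracted from the last diagonal entry. Here $m$ is the Borel transform of the spectral measure of $J$ with $N$ rows and columns removed. For a.e.~$x$ the matrix $T(x+i0)$ exists and is invertible, and only its last diagonal entry can be non-real. So at $x+i0$
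\[
\pi\nu'=\Ima(T^{-1})_{11}=a_N^2\,|(T^{-1})_{1N}|^2\Ima m=\frac{(a_1\cdots a_N)^2\Ima m}{|\det T|^2}
\]
The same holds for $J+X$, with the same $m$ and with $T+X$ in place of $T$. Since $\det(T+X)/\det T=e^{L_X}$, we get the claim with $\int\ph(x)L_X(x+i0)\,dx$ in place of the integral over $\Gamma$. To see that these are equal, apply Cauchy's theorem to $\ph(z)L_X(z+iy)$ and let $y\downarrow0$, using \eqref{2.2} and the fact that $\ph\in L^q$ for some $q>1$.
\end{proof}

We denote the Hilbert-Schmidt norm by $\|\cdot\|_2$. For a compact operator $T$ with singular values $s_k$ let
\[
\calN(T)\equiv\sum_k\min\{1,s_k^2\}=\min\bigl\{\rank T'+\|T''\|_2^2\,:\,T=T'+T''\bigr\}
\]
The first expression shows that $\calN(T^*T)=\calN(TT^*)\le\calN(T)$ and that $\calN(cT)\le c^2\calN(T)$ for $c\ge1$. With the min-max principle, it also shows that $-B\le K\le B$ implies $\calN(K)\le2\calN(B)$. The second expression and the Schwarz inequality give
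\begin{equation} \label{2.3}
\calN(T_1+\dots+T_n)\le2\sum_{k=1}^nk^2\calN(T_k)
\end{equation}
If the ranges of the $T_k$ are mutually orthogonal, the factors $2k^2$ can be dropped. For $x\in\bbR$ and $t>0$ let
\[
R_{x,t}\equiv\bigl(|J-x|+t\bigr)^{-1}
\]

\begin{lemma} \label{L2.2}
Let $X$ be self-adjoint of finite rank and $K_{x,t}\equiv R_{x,t}^{1/2}XR_{x,t}^{1/2}$. There is a universal $C$ such that for $z=x+iy\in\bbC_+$
\begin{align}
|L_X(z)+L_{-X}(z)|&\le C\int_y^\infty\calN(K_{x,t})\,\frac{dt}t \label{2.4}\\
|L_X(z)-\Tr XG(z)|&\le C\int_y^\infty\|K_{x,t}\|_2^2\,\frac{dt}t \label{2.5}
\end{align}
\end{lemma}

\begin{proof}
Fix $t$, drop the subscripts, and let $|\zeta-x-it|\le t/2$. Then $G(\zeta)=R^{1/2}VR^{1/2}$ with $\|V\|\le3$. Write $K=K'+K''$, where $K'$ is the part of $K$ with eigenvalues in $[-\frac16,\frac16]$. Since $R^{1/2}$ is injective and its range contains that of $K$, there is a corresponding splitting $X=X'+X''$ into self-adjoint operators of the same ranks as $K',K''$. As $\|K'V\|\le\frac12$,
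\[
L_{\pm X'}(\zeta)=\Tr\ln(1\pm K'V)=\pm\Tr K'V+O(\|K'\|_2^2)
\]
(the branch is the right one by continuity in a coupling constant). By \eqref{2.2} for the operator $J\pm X'$, we have $|\Ima(L_{\pm X}-L_{\pm X'})|\le\pi\rank K''$. Hence
\[
\bigl|\Ima\bigl(L_{\pm X}(\zeta)\mp\Tr K'V\bigr)\bigr|\le C\calN(K)
\]
Moreover, $|\Tr XG(\zeta)-\Tr K'V|\le3\Tr|K''|\le18\|K\|_2^2$. So if $H$ is $L_X+L_{-X}$ or $L_X-\Tr XG$, then on our disc $|\Ima H|$ is at most $C\calN(K)$ or $C\|K\|_2^2$, respectively. By the gradient estimate for harmonic functions, $t|H'(x+it)|$ obeys the same bound. Now integrate in $t$ and use $H(x+i\infty)=0$.
\end{proof}

For the rest of this section, let $J$ have some absolutely continuous spectrum and let $\til J-J$ be Hilbert-Schmidt. Then $\inf a_n>0$, because otherwise a trace class perturbation would turn $J$ into a direct sum of finite matrices \cite{Dom}. Fix $n_0$ so that $|\til a_n-a_n|\le a_n/2$ for $n\ge n_0$. For $N\le\infty$, let $X_N$ be obtained from $\til J-J$ by keeping only $\til a_n-a_n$ and $\til b_n-b_n$ with $n_0\le n\le N$. Both $J\pm X_N$ are Jacobi matrices. We add their sum rules, apply \eqref{2.1} to $J-X_N$, and let $N\to\infty$. This gives for any weight $\ph$
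\begin{equation} \label{2.6}
\begin{split}
Z_\ph(J+X_\infty)\le{}&2Z_\ph(J)+1+C\|\ph\|_{L^1}\\
&+2\sup_{N<\infty}\Rea\int_\Gamma\ph\,(L_{X_N}+L_{-X_N})\,dz
\end{split}
\end{equation}
where $C\equiv-2\sum_{n\ge n_0}\ln\bigl(1-(\til a_n-a_n)^2a_n^{-2}\bigr)<\infty$. By Lemma \ref{L2.1}, the left side is finite if and only if $Z_\ph(\til J)$ is.

As in \cite{HS}, we have $-W\le X_N\le W$ for the diagonal matrix $W$ with
\begin{equation} \label{2.7}
W_n\equiv|\til b_n-b_n|+|\til a_n-a_n|+|\til a_{n-1}-a_{n-1}|
\end{equation}
(the last term is absent for $n=1$).

\begin{proposition} \label{P2.3}
Let $\ph$ be given by \eqref{1.1}, let $Z_\ph(J)<\infty$ and let $\til J-J$ be Hilbert-Schmidt. If for both signs
\begin{equation} \label{2.8}
\int_0^1\calN\bigl(W^{1/2}R_{\pm2,t}W^{1/2}\bigr)\,t^{\ga_\pm-1}dt<\infty
\end{equation}
then $Z_\ph(\til J)<\infty$.
\end{proposition}

\begin{proof}
Take $\Gamma$ of height $1$ in \eqref{2.6} and use \eqref{2.4} with $X=X_N$. Since $\calN(K_{x,t})\le t^{-2}\|\til J-J\|_2^2$, the contribution of $t\ge1$ is bounded uniformly in $N$. The values $t<1$ only occur on the vertical sides, where $|\ph(\pm2+iy)|\le Cy^{\ga_\pm-1}$. Since $\calN(K_{\pm2,t})\le2\calN(W^{1/2}R_{\pm2,t}W^{1/2})$, Fubini's theorem bounds their contribution by a multiple of the integrals \eqref{2.8}.
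\end{proof}

When $p=2$, a convexity argument takes the place of \eqref{2.8}.

\begin{proposition} \label{P2.4}
Let $\ph$ be given by \eqref{1.1} with $\ga_+,\ga_-\ge\frac32$. If $Z_\ph(J)<\infty$ and $\til J-J$ is Hilbert-Schmidt, then $Z_\ph(\til J)<\infty$.
\end{proposition}

\begin{proof}
For $\pm x_\pm\in[1,2]$ consider the weight $\rho(x)\equiv\sqrt{(x_+-x)(x-x_-)}$ and its potential $f(t)\equiv\int\ln|t-x|\,\rho(x)\,dx$. With $x_0\equiv\frac12(x_++x_-)$, the formula for the Hilbert transform of the semicircle law reads
\[
f'(t)=\pi(t-x_0)-\pi\sgn(t-x_0)\sqrt{[(t-x_+)(t-x_-)]_+}
\]
So $\frac\pi2t^2-f(t)$ is convex, and then so is $A\mapsto\Tr(\frac\pi2A^2-f(A))$ on finite symmetric matrices. Let $X=X_N$. If $J$ is replaced by a large upper left block $A$ of it, we get
\[
\Rea\int_\Gamma\rho\,(L_X+L_{-X})\,dz=\Tr\bigl[f(A+X)+f(A-X)-2f(A)\bigr]\le\pi\|X\|_2^2
\]
These blocks converge to $J$ in the strong resolvent sense. By \eqref{2.2} and dominated convergence, the bound on the left side holds for $J$ as well. Hence \eqref{2.6} gives $Z_\rho(J+X_\infty)\le2Z_\rho(J)+C$ with $C$ independent of $x_\pm$.

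Integrate this in $x_+$ and $x_-$, using the measure $(2-|x_\pm|)^{\ga_\pm-5/2}dx_\pm$ if $\ga_\pm>\frac32$ and the unit mass at $\pm2$ if $\ga_\pm=\frac32$. The resulting average of the weights $\rho$ lies between two positive multiples of $\ph$, and $\int\rho\ln\rho$ is uniformly bounded. Thus $Z_\ph(J+X_\infty)<\infty$.
\end{proof}

\section{Control of the Green's function near an endpoint} \label{S3}

It remains to verify \eqref{2.8}. It will be convenient to move the endpoint to $0$. For $-2$ we replace $J$ by $J+2$. For $+2$ we replace it by $2-J$, which becomes a Jacobi matrix after conjugation by the diagonal matrix $(-1)^n$. So in this section we fix $\ga>0$ and assume only
\begin{equation} \label{3.1}
\int_0^2|\ln\nu'(x)|\,x^{\ga-1}dx<\infty
\end{equation}

For $\eta>0$ and $I\subset\bbN$ let
\[
Q_\eta\equiv\Ima G(i\eta)=\frac\eta{J^2+\eta^2}\qquad g_\eta(n)\equiv Q_\eta(n,n)\qquad d_\eta(I)\equiv\sum_{n\in I}\eta\,g_\eta(n)
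\]
We think of $d_\eta(I)$ as the length of $I$ seen at the energy scale $\eta$. By the spectral theorem, $\eta g_\eta(n)$ lies in $(0,1]$ and is non-decreasing in $\eta$, and $d_{\eta/2}\ge\frac14d_\eta$. Also $d_\eta(\bbN)=\infty$, because $J$ has absolutely continuous spectrum.

Let $\eta_j\equiv2^{-j}$. We construct nested partitions $\calP_0,\calP_1,\dots$ of $\bbN$ into finite intervals, starting from the partition $\calP_{-1}$ into points. To get $\calP_j$, go from left to right and each time merge as many consecutive members of $\calP_{j-1}$ as the constraint $d_{\eta_j}\le1$ permits. The members of $\calP_j$, $j\ge0$, are the {\it cells of level $j$}. Cells of different levels count as different even if they are equal as sets. For neighboring $I,I'\in\calP_j$
\begin{equation} \label{3.2}
d_{\eta_j}(I)\le1<d_{\eta_j}(I\cup I')
\end{equation}
Since $d_{\eta_j}\ge\frac14d_{\eta_{j-1}}$, a cell of level $j\ge1$ contains at most $7$ cells of level $j-1$, its {\it children}. We write $I_j(n)$ for the cell of level $j$ containing $n$.

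\begin{lemma} \label{L3.1}
If $\eta\ge\eta_j$, and $n$ and $k$ lie in the $r$-th and the $s$-th cell of $\calP_j$, then
\[
|Q_\eta(n,k)|\le C\,\frac{\sqrt{g_\eta(n)g_\eta(k)}}{1+|r-s|}
\]
\end{lemma}

\begin{proof}
For $|r-s|\le2$ this follows from $Q_\eta\ge0$. Let $n<k$ and $G\equiv G(i\eta)$. The matrix $G$ is symmetric, and for $n\le l$ we have $G(n,l)=P_{n-1}(i\eta)G(1,l)$. Hence $G(n,k)G(l,l)=G(n,l)G(l,k)$ for $n\le l\le k$. Sum the absolute values over these $l$ and use $\sum_l|G(n,l)|^2=g_\eta(n)/\eta$ to get
\[
|G(n,k)|\,d_\eta([n,k])\le\sqrt{g_\eta(n)g_\eta(k)}
\]
Finally, $Q_\eta(n,k)=\Ima G(n,k)$, and $d_\eta([n,k])\ge\lfloor\frac12(|r-s|-1)\rfloor$ by \eqref{3.2}.
\end{proof}

We will combine this with the following consequence of $\sum_r(1+|r|)^{-2}<\infty$. If $v_n\ge0$ and $r,s$ are as in the lemma, then
\begin{equation} \label{3.3}
\sum_{n,k}\frac{v_nv_k}{(1+|r-s|)^2}\le C\sum_{I\in\calP_j}\Bigl(\sum_{n\in I}v_n\Bigr)^2
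\end{equation}

The next lemma gives a bound on a cell which does not deteriorate when we pass to smaller energy scales.

\begin{lemma} \label{L3.2}
Let $W\ge0$ be diagonal, $I\in\calP_j$ and $0<\eta\le\eta_j$. Then
\[
\calN\bigl(\eta^{1/2}W^{1/2}\chi_IG(i\eta)\bigr)\le7+4\sum_{n\in I}W_n\,g_{\eta_j}(n)
\]
\end{lemma}

\begin{proof}
Let $\del\equiv\eta_j$, $\zeta\equiv i(\eta-\del)$, $Y\equiv\chi_IG(i\eta)$ and $A\equiv\chi_IG(i\del)\chi_I$. We write $F_k$ for an operator of rank at most $k$. By the product form of the Green's function, $\chi_IG(i\del)(1-\chi_I)$ has rank at most $2$. So the resolvent identity gives
\begin{equation} \label{3.4}
Y=A(1+\zeta Y)+F_2
\end{equation}
Since $\|\del A\|_2^2\le d_\del(I)\le1$, we have $A=A_0+F_3$ with $\|\del A_0\|\le\frac12$. As $|\zeta|\le\del$, \eqref{3.4} yields $Y=Y_0+F_5$, where $Y_0\equiv(1-\zeta A_0)^{-1}A_0$ has norm at most $\del^{-1}$. Inserting this into the right side of \eqref{3.4}, we obtain $Y=A(1+\zeta Y_0)+F_7$ with $\|1+\zeta Y_0\|\le2$. The claim follows from $\|W^{1/2}A\|_2^2\le\del^{-1}\sum_{n\in I}W_ng_\del(n)$.
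\end{proof}

At the edges of the spectrum of $J_0$ one has $g_\eta(n)\le C\eta^{-1/2}$. We now show that \eqref{3.1} implies this bound on most cells. For a sequence $\sigma$ let $\sigma(I)\equiv\sum_{n\in I}\sigma_n$.

\begin{theorem} \label{T3.3}
If \eqref{3.1} holds, then there are $C<\infty$ and a summable sequence $\sigma_n\ge0$ such that
\[
g_{\eta_j}(n)\le C\eta_j^{-1/2}\qquad\text{whenever}\qquad\sigma(I_j(n))\le\eta_j^\ga
\]
\end{theorem}

\begin{proof}
For $\del>0$ consider the weight $\ph_\del(x)\equiv30\del^{-5}(x-\del)^2(2\del-x)^2$ on $(\del,2\del)$. Its integral is $1$, so $Z_{\ph_\del}\ge0$ for all Jacobi matrices by \eqref{2.1}. From \eqref{3.1} and $\ph_\del\le C/\del$ we get
\begin{equation} \label{3.5}
\int_0^1Z_{\ph_\del}(J)\,\del^{\ga-1}d\del<\infty
\end{equation}
The function $h_\del(\zeta)\equiv\int\ph_\del(x)(x-\zeta)^{-1}dx$ is continuous on $\overline{\bbC_+}$ and $|h_\del|\le C/\del$. Let $\mu_n$ be the spectral measure of the $n$-th coordinate vector, and let $\Gamma_\del$ be the path from Lemma \ref{L2.1} with base $[\del,2\del]$ and height $\del$. On this path
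\begin{equation} \label{3.6}
|\ph_\del(z)|\le C\del^{-3}(\Ima z)^2
\end{equation}
so by the theorems of Fubini and Cauchy
\[
D_\del(n)\equiv-\Rea\int_{\Gamma_\del}\ph_\del(z)\,G(z)(n,n)\,dz=\int\Rea h_\del(t)\,d\mu_n(t)
\]
Up to a constant factor, $D_\del(n)$ is the derivative of $Z_{\ph_\del}(J)$ with respect to $b_n$. Finally, let
\[
M_j(n)\equiv\sup_{\eta\ge\eta_j}\eta^{1/2}g_\eta(n)\in(0,\infty)
\]

{\it Step 1.} We first estimate $D_\del$, using the classical principle that a non-negative function with bounded second derivative has a small gradient wherever it is small. Let $j\ge1$ and $\del\in[\eta_j,2\eta_j]$. Let $U$ be a real diagonal matrix with finite support and
\[
S\equiv\frac1\del\sum_{I\in\calP_j}\Bigl(\sum_{n\in I}|U_n|M_j(n)\Bigr)^2
\]
Put $\hat R_t\equiv\int_t^\infty Q_\eta\,d\eta/\eta$, so that $\hat R_t\ge R_{0,t}$. For $t\ge\del$, Lemma \ref{L3.1} gives
\[
|\hat R_t(n,k)|\le Ct^{-1/2}\,\frac{\sqrt{M_j(n)M_j(k)}}{1+|r-s|}
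\]
and then by \eqref{3.3}
\[
\|\hat R_t^{1/2}U\hat R_t^{1/2}\|_2^2=\sum_{n,k}U_nU_k\hat R_t(n,k)^2\le C\,\frac\del t\,S
\]
For $x\in[\del,2\del]$ we have $R_{x,t}\le3\hat R_t$ if $t\ge\del$, and $R_{x,t}\le3(\del/t)\hat R_\del$ if $t\le\del$. The norm $\|R^{1/2}UR^{1/2}\|_2$ is monotone in $R\ge0$. So \eqref{2.5} shows that on $\Gamma_\del$
\[
|L_U(z)-\Tr UG(z)|\le C\del^2(\Ima z)^{-2}S
\]
Together with Lemma \ref{L2.1} and \eqref{3.6}, this gives
\begin{equation} \label{3.7}
0\le Z_{\ph_\del}(J+U)\le Z_{\ph_\del}(J)-2\sum_nU_nD_\del(n)+C_1S
\end{equation}
with a universal $C_1$. For $I\in\calP_j$ define
\[
q_\del(I)\equiv\max_{n\in I}\frac{\del^{1/2}|D_\del(n)|}{M_j(n)}\qquad\qquad q(I)\equiv\int_{\eta_j}^{2\eta_j}q_\del(I)\,\frac{d\del}\del
\]
In each of finitely many cells $I\in\calP_j$ pick one $n$ at which the maximum is attained. Let $U_n\equiv\sgn(D_\del(n))\,\del^{1/2}q_\del(I)/(C_1M_j(n))$ at these points and $U_n\equiv0$ elsewhere. Then \eqref{3.7} becomes $\sum_Iq_\del(I)^2\le C_1Z_{\ph_\del}(J)$. The cells were arbitrary, so this holds for the sum over all of $\calP_j$. By \eqref{3.5} and the Schwarz inequality,
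\begin{equation} \label{3.8}
\sum_{j\ge1}\eta_j^\ga\sum_{I\in\calP_j}q(I)^2<\infty
\end{equation}

{\it Step 2.} Next we recover $g_\eta$ from the $D_\del$. We claim that for $t\in\bbR$ and $\eta>0$
\begin{equation} \label{3.9}
\int_\eta^\infty\Rea h_\del(t)\,\frac{d\del}{\sqrt\del}\ge\frac{\sqrt\eta}{\eta+|t|}\ge\frac{\sqrt\eta}2\,\frac\eta{t^2+\eta^2}
\end{equation}
Indeed, for $\zeta\in\bbC_+$ a change of variables gives
\[
\int_\eta^\infty h_\del(\zeta)\,\frac{d\del}{\sqrt\del}=\int_1^2\ph_1(s)\,k_{\eta s}(\zeta)\,\frac{ds}{\sqrt s}
\]
where
\[
k_r(\zeta)\equiv\int_r^\infty\frac{dx}{\sqrt x\,(x-\zeta)}=\frac1{\sqrt\zeta}\ln\frac{\sqrt r+\sqrt\zeta}{\sqrt r-\sqrt\zeta}
\]
The only singularity of $k_r$ is logarithmic, so we may let $\zeta\to t$. We have $\Rea k_r(t)\ge2\sqrt r/(r+|t|)$. For $t>0$ this follows from $\ln\frac{1+u}{1-u}\ge2u$ with $u=\min\{\sqrt{t/r},\sqrt{r/t}\}$. For $t\le0$ it follows from $x-t\le x(1+|t|/r)$ for $x\ge r$. Taking $r=\eta s\le2\eta$ proves \eqref{3.9}.

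Integrating \eqref{3.9} against $\mu_n$ and using $|D_\del(n)|\le C/\del$ for $\del\ge1$, we find for all $\eta\ge\eta_j$
\[
\eta^{1/2}g_\eta(n)\le C_2+2\int_{\eta_j}^1\del^{1/2}|D_\del(n)|\,\frac{d\del}\del
\]
Since $M_i(n)\le M_j(n)$ for $i\le j$, it follows that
\begin{equation} \label{3.10}
M_j(n)\le C_2+2M_j(n)\sum_{i=1}^jq(I_i(n))
\end{equation}

{\it Step 3.} Let $B$ be a large constant. For each $i\ge1$ and $I\in\calP_i$, put the mass $B\eta_i^\ga q(I)^2$ at the left endpoint of $I$, and let $\sigma_n$ be the total mass at $n$. By \eqref{3.8}, $\sigma$ is summable. If $\sigma(I_j(n))\le\eta_j^\ga$, then $q(I_i(n))^2\le B^{-1}2^{-(j-i)\ga}$ for $1\le i\le j$, because $I_i(n)\subset I_j(n)$. For $B$ large, depending only on $\ga$, the sum in \eqref{3.10} is then at most $\frac14$. Hence $M_j(n)\le2C_2$.
\end{proof}

\section{The main result} \label{S4}

We can now estimate the integrals in \eqref{2.8}. We use a stopping time argument of Calder\'on-Zygmund type. Partitions adapted to the potential also underlie Weidl's proof of the critical Lieb-Thirring bound \cite{Wei}. Case (b) below is only needed in Section \ref{S5}.

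\begin{proposition} \label{P4.1}
Assume \eqref{3.1}, let $W\ge0$ be diagonal, and let one of the following hold.
\begin{enumerate}
\item[(a)] $\sum W_n^p<\infty$ for some $0<p<2$ with $p\le p(\ga)$.
\item[(b)] $\ga=\frac12$, $\sum n^{1/2}W_n^{3/2}<\infty$, and there are $C,c>0$ such that $g_\eta(n)\le Cn^{1/2}$ for all large $n$ and all $\eta\le c/n$.
\end{enumerate}
Then $\int_0^1\calN(W^{1/2}R_{0,t}W^{1/2})\,t^{\ga-1}dt<\infty$.
\end{proposition}

\begin{proof}
Take $\sigma$ from Theorem \ref{T3.3}. In case (a) increase $\sigma_n$ by $W_n^p$. In case (b) increase it by $n^{1/2}W_n^{3/2}$ and let $p\equiv\frac32$. In the latter case we may assume $W_n=0$ for the finitely many exceptional $n$, as this changes our operators by ones of bounded rank. For $I\in\calP_j$ let
\[
\tau(I)\equiv\eta_j^{-\ga}\sigma(I)\qquad\qquad w(I)\equiv\sum_{n\in I}W_n\,g_{\eta_j}(n)
\]
Call $I$ {\it light\/} if $\tau(I)\le1$ and {\it heavy\/} otherwise. Notice that
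\begin{equation} \label{4.1}
\tau(I_{j+1}(n))\ge2^\ga\tau(I_j(n))
\end{equation}

We claim that for light cells
\begin{equation} \label{4.2}
w(I)^p\le C\tau(I)
\end{equation}
On a light cell $g_{\eta_j}\le C\eta_j^{-1/2}$ by Theorem \ref{T3.3}. If $p\le1$, then $w(I)^p\le C\eta_j^{-p/2}\sigma(I)$, and $p\le2\ga$ gives \eqref{4.2}. If $p>1$, then by H\"older's inequality and \eqref{3.2}
\[
w(I)^p\le\eta_j^{1-p}\sum_{n\in I}W_n^p\,g_{\eta_j}(n)
\]
In case (a) this is at most $C\eta_j^{1/2-p}\sigma(I)$, and we use $p\le\ga+\frac12$. In case (b) we have $g_{\eta_j}(n)\le Cn^{1/2}$ in the sum, by hypothesis if $\eta_j\le c/n$ and by lightness otherwise. So again $w(I)^p\le C\eta_j^{-1/2}\sigma(I)=C\tau(I)$.

By \eqref{4.1}, \eqref{4.2} and $p<2$,
\begin{equation} \label{4.3}
\sum_j\eta_j^\ga\sum_{\substack{I\in\calP_j\\ \text{light}}}w(I)^2\le C\sum_n\sigma_n\sum_{j:\,\tau(I_j(n))\le1}\tau(I_j(n))^{\frac2p-1}\le C\sigma(\bbN)
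\end{equation}

Let $H_j$ be the number of heavy cells of level $j$. Every heavy cell equals, or is an ancestor of, a heavy cell without heavy children. By \eqref{4.1} the parent of a heavy cell is heavy, so the heavy cells without heavy children are pairwise disjoint. If $I$ is one of them and has level $i$, then $\sum_{j\ge i}\eta_j^\ga\le C\eta_i^\ga\le C\sigma(I)$. Hence
\begin{equation} \label{4.4}
\sum_j\eta_j^\ga H_j\le C\sigma(\bbN)
\end{equation}

Now fix $j$, let $Q\equiv Q_{\eta_j}$, and split $W=W_l+W_h$ according to the light and heavy cells of level $j$. By Lemma \ref{L3.1} and \eqref{3.3},
\[
\calN(Q^{1/2}W_lQ^{1/2})\le\|W_l^{1/2}QW_l^{1/2}\|_2^2\le C\sum_{\substack{I\in\calP_j\\ \text{light}}}w(I)^2
\]
To treat $W_h$, replace each heavy cell by its children, and continue until only light cells and heavy cells of level $0$ are left. This partitions the union of the heavy cells of level $j$ into at most $7(H_0+\dots+H_j)$ cells of levels $\le j$. On all of them $w(I)\le C$ with $C$ independent of $j$, by \eqref{4.2} and because $H_0<\infty$. The operator $T\equiv\eta_j^{1/2}W_h^{1/2}G(i\eta_j)$ is the sum of the corresponding operators from Lemma \ref{L3.2}, whose ranges are orthogonal. Thus
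\[
\calN(Q^{1/2}W_hQ^{1/2})=\calN(TT^*)\le\calN(T)\le C(H_0+\dots+H_j)
\]
These two bounds, \eqref{2.3}, \eqref{4.3} and \eqref{4.4} show that $N_j\equiv\calN(W^{1/2}Q_{\eta_j}W^{1/2})$ obeys
\begin{equation} \label{4.5}
\sum_j\eta_j^\ga N_j<\infty
\end{equation}

Finally, for $t\ge\eta_j$ we have $R_{0,t}\le1+5\sum_{i=0}^jQ_{\eta_i}$. (At a spectral value $|x|\le1$, use the $i$ for which $\eta_i\le\max\{|x|,\eta_j\}\le2\eta_i$.) So by \eqref{2.3}
\[
\calN(W^{1/2}R_{0,t}W^{1/2})\le C\|W\|_2^2+C\sum_{i=0}^j(j-i+2)^2N_i
\]
Use this for $t\in[\eta_j,2\eta_j]$, multiply by $\eta_j^\ga$ and sum over $j$. The result is finite by \eqref{4.5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}(i)]
The roles of $J$ and $\til J$ are symmetric, so let $Z_\ph(J)<\infty$. If $p=2$, apply Proposition \ref{P2.4}. If $p<2$, then $J+2$ and $2-J$ satisfy \eqref{3.1} with $\ga_-$ and $\ga_+$, respectively, and the sequence \eqref{2.7} is in $\ell^p$. Proposition \ref{P4.1}(a) gives \eqref{2.8}, and Proposition \ref{P2.3} gives $Z_\ph(\til J)<\infty$.
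\end{proof}

To show that Szeg\H o integrals diverge we use the following observation.

\begin{lemma} \label{L4.2}
If $P_n^2+P_{n-1}^2\ge e^\Lambda$ on $[2-\eps,2]$ for some $n$, then
\[
\int_{2-\eps}^{2-\eps/2}|\ln\nu'(x)|\,dx\ge\frac\eps2\Bigl(\Lambda-\ln\frac4\eps\Bigr)
\]
\end{lemma}

\begin{proof}
Since the polynomials are normalized, $\nu([2-\eps,2])\le2e^{-\Lambda}$. Now apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}(ii)]
If $p=2$, let $b_{k!}\equiv k^{-1/2}$ and let all other $b_n$ vanish. By Kiselev-Last-Simon \cite{KLS}, a potential which tends to $0$, is not in $\ell^2$, and is supported on points $n_k$ with $n_k/n_{k+1}\to0$ produces purely singular spectrum in $(-2,2)$. So $Z_\ph(J)=\infty$.

Let $p<2$. Changing the signs of all $b_n$ reflects $\nu$, so we may assume $\ga\equiv\ga_+\le\ga_-$. We will find $b_n\le0$ such that for each small $\eps$ some $P_n$ exceeds $\exp(c\eps^{-\ga})$ on $[2-\eps,2]$. By Lemma \ref{L4.2}, the integral of $\ph|\ln\nu'|$ over $[2-\eps,2-\frac\eps2]$ is then bounded away from $0$, and so $Z_\ph(J)=\infty$.

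Let $x\in[2-\eps,2]$ and $r_n\equiv P_n(x)/P_{n-1}(x)-1$, with $r_0\equiv\infty$. As long as $r_{n-1}>0$, the three term recurrence gives
\[
r_n\ge|b_n|-\eps+\frac1{1+r_{n-1}^{-1}}
\]

If $\frac12\le\ga<\frac32$, take $b_n\equiv-n^{-1/p}$ (much more precise results on monotone parameters are in \cite{KrLS}). For $n\le(2\eps)^{-p}$ we have $|b_n|\ge2\eps$, and by induction $r_n\ge\sqrt\eps$. For the last such $n$ we get $\ln P_n(x)\ge c\eps^{1/2-p}=c\eps^{-\ga}$.

If $\ga<\frac12$, let $l_k\equiv\lceil k^{1/p}\rceil$, $n_1\equiv1$ and $n_{k+1}\equiv n_k+l_k$. Take $b_{n_k}\equiv-1/l_k$ and let all other $b_n$ vanish. As long as $16l_k^2\eps\le1$, induction gives $r_{n_k+i}\ge(2l_k+2i)^{-1}$ for $0\le i<l_k$. Over these $l_k$ steps $P_n(x)$ grows by a factor of at least $\frac54$, and there are at least $c\eps^{-p/2}=c\eps^{-\ga}$ such $k$.
\end{proof}

\section{Coulomb Jacobi matrices} \label{S5}

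We now prove Theorem \ref{T1.3}. By the reflection $b_n\mapsto-b_n$, in (i) and (ii) it is enough to treat the endpoint $+2$. Let $\lambda\equiv2\al+\be$.

\begin{proof}[Proof of Theorem \ref{T1.3}(i)]
By Theorem \ref{T1.2} we only need to examine one matrix with summable errors for each pair $(\al,\be)$. With errors $O(n^{-2})$, it is known that $J$ is Szeg\H o at $2$ if $\lambda>0$ \cite[Corollary 5.5]{Zla}, and that it is not if $\lambda<0$ \cite[Theorem 4.4(ii)]{SZ}.

Let $\lambda=0$ and $\ph(x)\equiv\sqrt{(2+x)/(2-x)}$. The one-sided sum rule \cite[Theorem 3.2]{SZ} says that if $J$ differs from $J_0$ in finitely many entries, then
\[
\frac{Z_\ph(J)-Z_\ph(J_0)}{4\pi}=-\sum_n\Bigl(\ln a_n+\frac{b_n}2\Bigr)+\sum_k\Bigl(\ln|z_k|+\frac{z_k-z_k^{-1}}2\Bigr)
\]
where $z_k+z_k^{-1}$, $|z_k|>1$, are the eigenvalues of $J$ outside $[-2,2]$. The terms with $z_k<-1$ are negative. Fix $n_0>|\al|$. Let $a_n\equiv1+\al/n$ for $n_0\le n\le N$, let $a_n\equiv1$ for all other $n\ge0$, and let $b_n\equiv2-a_n-a_{n-1}$. Then
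\[
\langle\psi,(2-J)\psi\rangle=|\psi_1|^2+\sum_{n\ge1}a_n|\psi_{n+1}-\psi_n|^2\ge0
\]
so there are no eigenvalues above $2$. The right side of the sum rule is therefore at most $\sum(a_n-1-\ln a_n)$, which is bounded uniformly in $N$. By lower semicontinuity, the limit of these matrices as $N\to\infty$ is Szeg\H o at $2$. It has the form \eqref{1.3} with $\be=-2\al$ and errors $O(n^{-2})$.
\end{proof}

For $\lambda>0$ we use a model matrix $J_*$ whose solutions at energy $2$ are explicit. For large $n$ let $a_n\equiv1+\al/n$ and
\[
u_n\equiv n^{1/4}e^{i\tht_n}\qquad\qquad\tht_{n+1}-\tht_n\equiv\kappa_n\equiv\arcsin\frac{\sqrt\lambda}{a_n(n^2+n)^{1/4}}
\]
so that $a_n\Ima(u_{n+1}\bar u_n)=\sqrt\lambda$. Then
\[
b_n\equiv2-\frac{a_nu_{n+1}+a_{n-1}u_{n-1}}{u_n}
\]
is real, and $\cos\kappa_n=1-\lambda/(2n)+O(n^{-2})$ gives $b_n=\be/n+O(n^{-2})$. Choosing the first few $a_n>0$ and $b_n$ arbitrarily, we obtain a matrix $J_*$ of the form \eqref{1.3} with errors $O(n^{-2})$, and $((J_*-2)u)_n=0$ for large $n$.

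To a real sequence $\psi$ we attach the Pr\"ufer type variable (cf.~\cite{KRS})
\[
\omega_n\equiv\lambda^{-1/2}a_n(u_{n+1}\psi_n-u_n\psi_{n+1})
\]
Direct computation gives for large $n$
\begin{align}
\psi_n&=\Ima(\omega_n\bar u_n)=\Ima(\omega_{n-1}\bar u_n) \label{5.1}\\
\omega_n-\omega_{n-1}&=-\lambda^{-1/2}u_n\bigl((J_*-2)\psi\bigr)_n \label{5.2}
\end{align}

\begin{lemma} \label{L5.1}
There are $C,c>0$ such that for all large $n$ and $0<\eta\le c/n$
\[
\Ima(J_*-2-i\eta)^{-1}(n,n)\le Cn^{1/2}
\]
\end{lemma}

\begin{proof}
Let $N$ be the least integer such that $\ell\equiv\sum_{k=n}^Nk^{1/2}\ge\eta^{-1}$. If $c<1$, then $N>n$ and $\ell\le3\eta^{-1}$. We have $u_k^2=y_k(e^{2i\tht_{k+1}}-e^{2i\tht_k})$ with
\[
y_k\equiv-\frac{\sqrt k}2(1+i\cot\kappa_k)=-\frac{\sqrt k}2-\frac{ik}{2\sqrt\lambda}+O(1)
\]
So summation by parts gives $|\sum_{k=n}^Nu_k^2|\le CN$. This is at most $\ell/2$ if $c$ is small and $n$ is large, because $N\le2c\ell$ when $N\le2n$, and $\ell\ge(N/2)^{3/2}$ otherwise. Hence for any $\omega\in\bbC$
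\[
\sum_{k=n}^N\bigl(\Ima(\omega\bar u_k)\bigr)^2=\frac12\sum_{k=n}^N\bigl(|\omega u_k|^2-\Rea(\omega^2\bar u_k^2)\bigr)\ge\frac\ell4|\omega|^2
\]
Let $\psi\in\ell^2$ be real. By \eqref{5.2}, $|\omega_k-\omega_n|\le C\ell^{1/2}\|(J_*-2)\psi\|$ for $n\le k\le N$. Taking $\omega=\omega_n$ and using \eqref{5.1}, we obtain
\[
\ell\,|\omega_n|^2\le C\|\psi\|^2+C\ell^2\|(J_*-2)\psi\|^2
\]
Therefore
\[
|\psi_n|^2\le n^{1/2}|\omega_n|^2\le Cn^{1/2}\bigl(\eta\|\psi\|^2+\eta^{-1}\|(J_*-2)\psi\|^2\bigr)
\]
The resulting bound on $|\psi_n|^2$ extends to complex $\psi$, and its right side equals $Cn^{1/2}\eta^{-1}\|(J_*-2-i\eta)\psi\|^2$. So the $n$-th row of $(J_*-2-i\eta)^{-1}$ has squared norm at most $Cn^{1/2}\eta^{-1}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}(ii)]
Let $\til J$ be obtained from $J_*$ by adding the errors $E_a(n),E_b(n)$ at those large $n$ for which $E(n)\le1/n$. By hypothesis the remaining errors are summable. Hence $J-\til J$ is trace class, and by Theorem \ref{T1.2} it suffices to show that $\til J$ is Szeg\H o at $2$. By (i), $J_*$ is Szeg\H o at $2$. The sequence \eqref{2.7} for the pair $J_*,\til J$ obeys $\sum n^{1/2}W_n^{3/2}<\infty$. Now apply Proposition \ref{P2.3} with $\ga_+=\frac12$, $\ga_-=\frac32$. At $-2$, \eqref{2.8} follows from Proposition \ref{P4.1}(a) with $p=\frac32$. At $+2$ it follows from Proposition \ref{P4.1}(b) and Lemma \ref{L5.1}.
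\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}(iii)]
The two conditions are sufficient by (i) and (ii).

Let $2\al=|\be|$, say $\lambda=0$, and let $\sum e_n/n=\infty$. Take $E_a(n)\equiv0$ and $E_b(n)\equiv-e_n/n$. Then $J-J_0$ is Hilbert-Schmidt and $\sum(a_n-1+\frac12b_n)=-\infty$. By \cite[Theorem 4]{SZ}, such $J$ is not Szeg\H o.

Let $2\al>|\be|$ and $\sum e_n^{3/2}/n=\infty$. We may assume $e_n\to0$, for otherwise we can replace $e_n$ by $(\ln(n+1))^{-2/3}$. We will add to $J_*$ a Wigner-von Neumann type potential which resonates at energy $2$. Adding a constant to all $\tht_n$ does not change $J_*$, so we can arrange that the polynomials of $J_*$ have $P_{n-1}(2)$ proportional to $\Ima u_n$ for large $n$. Call $\{n:m\pi\le\tht_n<(m+1)\pi\}$ the $m$-th {\it block}, and let $s_m$ be the minimum of $e_n$ over it. With a large $m_0$ to be chosen, let
\[
V_n\equiv-\frac{\lambda s_m}n\sin2\tht_n\qquad\text{on the $m$-th block, }m\ge m_0
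\]
and $V_n\equiv0$ before the $m_0$-th block. Then $|V_n|\le\lambda e_n/n$. The matrix \eqref{1.3} with $E_a\equiv0$ and $E_b\equiv V$ is a trace class perturbation of $J_*+V$. So it suffices to show that $J_*+V$ is not Szeg\H o. From now on $P_n$ and $\nu$ refer to this matrix.

Let $\eps_0>0$ be small, $N$ large, $\eps\equiv\eps_0e_N/N$, $x\in[2-\eps,2]$ and $\psi_n\equiv P_{n-1}(x)$. Regard $\omega_n$ as the vector $(\Rea\omega_n,\Ima\omega_n)$. By \eqref{5.1} and \eqref{5.2}, $\omega_n=(1+v_nB(\tht_n))\omega_{n-1}$ with
\[
v_n\equiv\sqrt{\frac n\lambda}\,(V_n+2-x)\qquad\quad
B(\tht)\equiv\begin{pmatrix}-\sin\tht\cos\tht&\cos^2\tht\\-\sin^2\tht&\sin\tht\cos\tht\end{pmatrix}
\]
Suppose that $m\ge m_0$ and the $m$-th block lies in $[1,N]$. On it $0\le2-x\le\eps_0s_m/n$, and since $\kappa_n\sim\sqrt{\lambda/n}$,
\[
v_n=s_m\kappa_n\bigl(-\sin2\tht_n+O(\eps_0)+o(1)\bigr)
\]
Here $o(1)$ refers to $m\to\infty$, and all error terms are uniform in $N$ and $x$. The product of the matrices $1+v_nB(\tht_n)$ over the block is $1+\sum v_nB(\tht_n)+O(s_m^2)$. The sum is a Riemann sum with mesh tending to $0$, and $s_m\to0$. So the product equals $1+s_m(A+O(\eps_0)+o(1))$, where
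\[
A\equiv-\int_0^\pi B(\tht)\sin2\tht\,d\tht=\frac\pi4\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
Fix $\eps_0$ and $m_0$ so that for $m\ge m_0$ we have $s_m\le1$ and the entries of the error $O(\eps_0)+o(1)$ are at most $\frac1{10}$ in absolute value. Then the product maps the cone $|\Ima\omega|\le|\Rea\omega|$ into itself, and on this cone it multiplies $|\Rea\omega|$ by at least $1+\frac12s_m\ge1+\frac12e_N$.

For $x=2$, the value of $\omega_n$ just before the $m_0$-th block is real and non-zero, by our choice of $\tht_n$. By continuity in $x$, it lies in the cone and is bounded away from $0$ for all $x\in[2-\eps,2]$, once $N$ is large. Since $\tht_N\sim2\sqrt{\lambda N}$, at least $c\sqrt N$ blocks with $m\ge m_0$ lie in $[1,N]$. At the end of the last one we get
\[
c\exp\bigl(c\sqrt N\,e_N\bigr)\le|\omega_n|^2\le C\sqrt N\bigl(P_n^2(x)+P_{n-1}^2(x)\bigr)
\]
By Lemma \ref{L4.2},
\[
\int_{2-\eps}^{2-\eps/2}\frac{|\ln\nu'(x)|}{\sqrt{2-x}}\,dx\ge\frac{\sqrt\eps}2\Bigl(c\sqrt N\,e_N-C\ln N-\ln\frac4\eps\Bigr)\ge c\,e_N^{3/2}-CN^{-1/4}
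\]
Take $N=2^j$ with $j$ large. Since $e_n$ is non-increasing, the intervals of integration do not overlap, and $\sum e_n^{3/2}/n=\infty$ implies $\sum_je_{2^j}^{3/2}=\infty$. Hence $J_*+V$ is not Szeg\H o.
\end{proof}

\end{document}
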